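\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\title{A Short Proof that Non-Regular Subcubic Graphs\\ are $(1,1,2,2)$-Packing Colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(1,1,2,2)$-packing coloring of a graph splits its vertices into two independent sets and two sets whose members are pairwise at distance at least three. El Zein and Mortada showed that every connected non-regular subcubic graph has such a coloring, and Hou, Liu, and Wang later extended this to all connected subcubic graphs other than the Petersen graph. We give a self-contained proof of the theorem of El Zein and Mortada in about one page. We order the vertices by their distance from a vertex of degree at most two and take the lexicographically first minimum odd cycle transversal. Two exchanges show that this set is independent and induces a forest in the square of the graph, which is more than the theorem requires.
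\end{abstract}

\section{Introduction}

Graphs are finite and simple. A graph is \emph{subcubic} if all its degrees are at most three, and \emph{cubic} if they all equal three. For $X\subseteq V(G)$, we write $G^2[X]$ for the graph on $X$ in which two distinct vertices are adjacent when their distance in $G$ is at most two. We call $X$ a \emph{transversal} (short for odd cycle transversal) if it meets every odd cycle of $G$, that is, if $G-X$ is bipartite. The \emph{subdivision} $S(G)$ arises by inserting one new vertex into every edge of $G$.

For positive integers $s_1\le\dots\le s_k$, an \emph{$(s_1,\dots,s_k)$-packing coloring} assigns one of $k$ colors to each vertex so that distinct vertices of the $i$th color are at distance more than $s_i$. The least $k$ for which $G$ has a $(1,2,\dots,k)$-packing coloring is the \emph{packing chromatic number} $\chi_\rho(G)$, introduced by Goddard et al.~\cite{GHHHR}. This parameter is unbounded on subcubic graphs~\cite{BKL,BF}. Gastineau and Togni~\cite{GT} asked whether, nevertheless, $\chi_\rho(S(G))\le5$ for all subcubic $G$, and Bre\v{s}ar et al.~\cite{BKRW} conjectured that the answer is yes.

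The inequality holds whenever $G$ is $(1,1,2,2)$-packing colorable~\cite{GT}. Such colorings were first found in special classes, including subcubic graphs of maximum average degree below $30/11$~\cite{LLRY} and claw-free cubic graphs~\cite{BKR}. Liu, Zhang, and Zhang~\cite{LZZ} obtained a $(1,1,2,2,3)$-packing coloring of every subcubic graph. El Zein and Mortada~\cite{EM} then proved that every connected non-regular subcubic graph is $(1,1,2,2)$-packing colorable. In 2026, Hou, Liu, and Wang~\cite{HLW} settled the conjecture by showing that the Petersen graph is the only connected subcubic graph without such a coloring.

We know of two proofs for the non-regular case, and both look for a transversal $X$ with $G^2[X]$ bipartite. The proof in~\cite{EM} selects $G-X$ by three successive extremal conditions, classifies the vertices of $X$ by their neighborhoods, and treats several kinds of odd cycle in $G^2[X]$. The proof in~\cite{HLW}, which also covers cubic graphs, starts from the structural lemmas of~\cite{LZZ} on the components of $G^2[X]$ and imposes further extremal conditions on them.

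In this paper, we take $X$ to be the lexicographically first minimum transversal in a suitable vertex order. The benefit is that an exchange can be judged by a single vertex: whatever else it does, it improves $X$ as soon as it keeps the size and brings in a vertex earlier than all those it removes. One such exchange shows that $X$ is independent and contains no three vertices with a common neighbor. A second excludes all cycles of $G^2[X]$ at once. No induction or structural lemma is needed.

Several ingredients come from earlier work. Minimum transversals are the starting point of~\cite{LZZ}, and breaking ties by the distance from a vertex of small degree is the idea of~\cite{EM}. Exchanges along a cycle appear in both papers. The vertex order is the one familiar from Lov\'asz's proof of Brooks' theorem~\cite{L}. We claim no novelty for the independence of $X$ on its own; see~\cite{CL,JMPPSL} for independent minimum feedback vertex sets and~\cite{CYKKW} for independent odd cycle transversals in subcubic graphs. Our contribution is the lexicographic choice and the argument it allows.

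\section{Non-Regular Subcubic Graphs}

A non-regular subcubic graph has a vertex of degree at most two, so the following statement contains Theorem~1 of~\cite{EM}.

\begin{theorem}\label{main}
Let $G$ be a connected subcubic graph with a vertex of degree at most two. Then $G$ has a minimum transversal $X$ such that $X$ is independent and $G^2[X]$ is a forest. In particular, $G$ is $(1,1,2,2)$-packing colorable.
\end{theorem}

\begin{proof}
The last assertion follows from the first: color the bipartite graph $G-X$ properly with $1_a,1_b$, and the forest $G^2[X]$ properly with $2_a,2_b$.

Attach a new leaf $r$ to a vertex of degree at most two. This changes neither the minimum transversals nor the distances between old vertices, so we may work in the enlarged subcubic graph, which we still call $G$. Order the vertices by non-decreasing distance from $r$. Every vertex $v\neq r$ then has a neighbor $p(v)$ that precedes it.

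Let $X$ be the lexicographically first minimum transversal. (Of two sets of equal size, the first is the one containing the earliest vertex of their symmetric difference.) Note that $r\notin X$. We use the choice of $X$ only through the following property.
\begin{itemize}
\item[(P)] If $Y\subseteq X$, $|Z|\le|Y|$, and some $z\in Z$ precedes every vertex of $Y$, then $(X\setminus Y)\cup Z$ is not a transversal.
\end{itemize}
Indeed, $(X\setminus Y)\cup Z$ is no larger than $X$. If it has the same size, then $z\notin X$, and so it comes lexicographically before $X$.

\begin{claim}\label{local}
The set $X$ is independent, and no vertex has three neighbors in $X$.
\end{claim}

\begin{proof}
Let $x\in X$, and let $y$ be a neighbor of $x$ that comes after $x$. By (P), some odd cycle avoids $(X\setminus\{x\})\cup\{p(x)\}$. This cycle meets $X$ exactly in $x$. As $x$ has at most two neighbors besides $p(x)$, the cycle uses the edge $xy$. Hence $y\notin X$, and $y$ has a neighbor outside $X$, namely its other neighbor on the cycle.

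The first conclusion shows that $X$ is independent. The second, applied with $x=p(y)$, shows that no vertex $y$ has three neighbors in $X$.
\end{proof}

\begin{claim}\label{forest}
The graph $G^2[X]$ has no cycle.
\end{claim}

\begin{proof}
Suppose that $x_1\dots x_mx_1$ is a cycle of $G^2[X]$, and put $Y=\{x_1,\dots,x_m\}$. By Claim~\ref{local}, the vertices $x_i$ and $x_{i+1}$ (indices modulo $m$) have a common neighbor $y_i\notin X$, and the $y_i$ are distinct. Thus $C=x_1y_1\dots x_my_mx_1$ is a cycle of $G$.

Color $G-X$ properly with two colors. Each $x_i$ has at most one neighbor besides $y_{i-1}$ and $y_i$, and that neighbor is not in $X$. Give $x_i$ the color opposite to that neighbor's, or either color if there is no such neighbor. We now have a $2$-coloring of $G-(X\setminus Y)$ in which every monochromatic edge is an edge of $C$.

Rename the vertices of $C$ in cyclic order as $v_1,\dots,v_{2m}$, where $v_{2m}$ is the earliest one. Then $z=p(v_{2m})$ precedes every vertex of $C$, so the neighbors of $v_{2m}$ are $v_1$, $v_{2m-1}$, and $z$.

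If $v_1,\dots,v_{2m-1}$ all have the same color, put $j=2m-1$. Otherwise, choose an edge $v_jv_{j+1}$ of the path $v_1\dots v_{2m-1}$ whose ends have different colors. Reversing the numbering of this path replaces $j$ by $2m-1-j$, so we may assume that $j$ is odd. In both cases, recolor $v_{2m}$ with the color opposite to that of $v_1$. Now neither $v_{2m}v_1$ nor $v_jv_{j+1}$ is monochromatic. All other edges of $C$, and also the edge $v_{2m}z$, have an end in
\[
Z=\{z\}\cup\{v_i: i \text{ even},\ i<j\}\cup\{v_i: i\text{ odd},\ i>j\}
\]
(see Figure~\ref{fig}). So deleting $(X\setminus Y)\cup Z$ leaves a properly $2$-colored graph. Since
\[
|Z|=1+\frac{j-1}{2}+\frac{2m-1-j}{2}=m=|Y|,
\]
this contradicts (P).
\end{proof}

The two claims prove the theorem.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,vx/.style={circle,draw,inner sep=2.5pt}]
\foreach \i in {1,3,5,6,8,10}
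  \node[vx,label=below:{$v_{\i}$}] (v\i) at (\i,0) {};
\foreach \i in {2,4,7,9}
  \node[vx,fill,label=below:{$v_{\i}$}] (v\i) at (\i,0) {};
\node[vx,fill,label=below:{$z$}] (z) at (11,0) {};
\draw (v1)--(v2)--(v3)--(v4)--(v5);
\draw (v6)--(v7)--(v8)--(v9)--(v10)--(z);
\draw[dashed] (v5)--(v6);
\draw[dashed] (v1) to[bend left=18] (v10);
\end{tikzpicture}
\caption{The exchange in Claim~\ref{forest} for $m=j=5$. The filled vertices form $Z$, and the ends of each dashed edge have different colors.}
\label{fig}
\end{figure}

\section{Cubic Graphs}

El Zein and Mortada~\cite{EM} deduced from their theorem that a cubic graph needs a fifth color on at most one vertex, which strengthens the result of~\cite{LZZ}. We follow them in deleting an edge. The independence of $X$ shortens the rest of the deduction.

\begin{corollary}\label{cubic}
For every $k\ge2$, every connected cubic graph $G$ has a $(1,1,2,2,k)$-packing coloring that uses the last color on only one vertex.
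\end{corollary}

\begin{proof}
Delete an edge $e$, and color each component of $G-e$ as in Theorem~\ref{main}. The set $X$ of vertices colored $2_a$ or $2_b$ is independent in $G-e$. Name the ends $u,v$ of $e$ so that $v\in X$ implies $u\in X$, and give $u$ the fifth color. Any conflict in $G$ comes from a path of length at most two that uses $e$ and does not end at $u$. Such a path has the form $vuw$, and a conflict requires $v,w\in X$. But then $u\in X$, and the edge $uw$ contradicts the independence of $X$.
\end{proof}

\section{Conclusions and Open Problems}

The usual passage to subdivisions~\cite{GT} recovers the bounds of~\cite{EM} and~\cite{LZZ}.

\begin{corollary}
If $G$ is a connected subcubic graph, then $\chi_\rho(S(G))\le6$. If $G$ is not cubic, then $\chi_\rho(S(G))\le5$.
\end{corollary}

\begin{proof}
Color $G$ by Theorem~\ref{main}, or by Corollary~\ref{cubic} if it is cubic. In $S(G)$, give the new vertices color $1$. Distances between old vertices double, so the classes $1_a,1_b,2_a,2_b$ can take the colors $2,3,4,5$, respectively. The exceptional vertex, if there is one, takes color $6$.
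\end{proof}

Our argument does not give the cubic case of~\cite{HLW}, since both exchanges need an earlier neighbor and the first vertex of a cubic graph has none. In fact, the conclusion of Theorem~\ref{main} fails for $K_4$, which has no independent transversal, and for the Petersen graph, which has no $(1,1,2,2)$-packing coloring~\cite{GT}.

\begin{problem}
Does every other connected cubic graph $G$ have an independent minimum transversal $X$ such that $G^2[X]$ is a forest?
\end{problem}

An affirmative answer would strengthen the theorem of Hou, Liu, and Wang.

\end{document}
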